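# The intersection principle for singular mean curvature flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Payne proved that two smooth mean curvature flows in $\mathbb R^{n+1}$ separate instantly once their intersection is $\mathcal H^{n-1}$-null. We prove this for any two compact non-discrepant level set flows, in every dimension and with no assumption on the singularities of either flow. We also prove that every such flow is localizable, and that in $\mathbb R^3$ the intersection principle is equivalent to non-fattening. The main tool is a strong maximum principle for two weak set flows.

## 1. Introduction

### Setting

Let $n\ge1$, and let $\mathcal C$ be the class of continuous functions on $\mathbb R^{n+1}$ that are constant outside a compact set. A *level set function* is the viscosity solution $u$ of
$$u_t=|\nabla u|\operatorname{div}(\nabla u/|\nabla u|)$$
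with initial data in $\mathcal C$. If the constant at infinity is nonzero, then $M_t=\{u(\cdot,t)=0\}$ is a *compact level set flow*. When $M_0$ is a smooth closed hypersurface, we take $u>0$ inside it and $u<0$ outside. Script letters denote spacetime sets, and a subscript $t$ denotes a time slice.

The *inner* and *outer flows* of Hershkovits–White [HW1] are
$$\mathcal M^+=\partial\{u>0\},\qquad \mathcal M^-=\partial\{u<0\},$$
with boundaries taken in the spacetime region $\{t>0\}$. The flow is *non-discrepant* if $\mathcal M=\mathcal M^+=\mathcal M^-$ for $t>0$, that is, if $u$ takes both signs near each of its zeros. It is *non-fattening* if $\mathcal H^{n+1}(M_t)=0$ for all $t$.

As in [LP], the *singular set* $\mathcal S$ consists of the points of $\mathcal M^+$ or $\mathcal M^-$ that have no spacetime neighborhood in which that flow is a smooth, properly embedded mean curvature flow. We write $\mathcal P^k$ for Hausdorff measure in the parabolic metric $\|(x,t)\|=(|x|^2+|t|)^{1/2}$.

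### Previous results

The best intersection principles I know of are due to Lee and Payne [LP].

* Two smooth connected proper flows, one of them closed, with $\mathcal H^{n-1}(M_s\cap N_s)=0$ are disjoint for $t>s$. If the flows are distinct, the intersection has finite $\mathcal H^{n-1}$-measure at positive times and non-increasing dimension [LP, Theorem 1.1].
* For a level set flow with *finitely many singularities*, non-fattening, non-discrepancy and the intersection principle against *smooth* flows are equivalent [LP, Theorem 1.3].
* The principle against smooth flows holds for non-fattening flows that have no higher multiplicity planar tangent flows and are assumed to be *localizable* [LP, §4.2].

They leave three questions open. Does the principle hold for two singular flows, even with finitely many singularities? Which flows are localizable, and are flows with cylindrical singularities among them? How far is non-fattening equivalent to the principle?

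Work on generic finiteness of singularities [DHS] makes their Theorem 1.3 more widely applicable. Finiteness fails in general, however: a thin torus can shrink to a circle. Non-fattening implies non-discrepancy when $n=2$, by Bamler–Kleiner [BK]. Flows with only multiplicity one cylindrical or spherical singularities are non-discrepant, by Hershkovits–White [HW1] and Bamler–Lai [BL, §1.3].

### New results

**Theorem A (two singular flows).** *Let $M_t$ and $N_t$ be compact non-discrepant level set flows in $\mathbb R^{n+1}$.*

*(a) If $\mathcal H^{n-1}(M_s\cap N_s)=0$ for some $s\ge0$, then $M_t\cap N_t=\emptyset$ for all $t>s$. Hence there is a time $t_0$ such that $\mathcal H^{n-1}(M_t\cap N_t)>0$ for $t<t_0$ and $M_t\cap N_t=\emptyset$ for $t>t_0$.*

*(b) Suppose also that for each $t>0$ the time-$t$ singular sets have dimension at most $n-1$, and $M_t\cap N_t$ contains no smooth $n$-disc. Then $\dim(M_t\cap N_t)=n-1$ for $0<t<t_0$, and $\dim(M_t\cap N_t)$ is non-increasing on $[0,\infty)$.*

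Part (a) assumes nothing about the size, type or multiplicity of the singularities, and the slices may have infinite area. Transverse crossings show that the exponent $n-1$ is sharp. The fattening cones of [LP, §5.4] show that non-discrepancy cannot simply be dropped. In every dimension, it holds for all but countably many levels of any level set function (Corollary 5.4).

Let $F_t(A)$ denote the level set flow of a closed set $A$.

**Theorem B (localizability).** *Let $M_t$ be a compact non-discrepant level set flow. Suppose $M_s=A\cup B$, where $A,B$ are compact and $\mathcal H^{n-1}(A\cap B)=0$. Then for all $t>s$, $M_t$ is the disjoint union of $F_{t-s}(A)$ and $F_{t-s}(B)$.*

Localizability in the sense of [LP] is the special case where $A$ and $B$ are the parts of $M_s$ on the two sides of a smooth hypersurface.

**Theorem C (fattening).** *Let $M_t$ be the level set flow of a smooth closed embedded hypersurface.*

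*(a) Suppose that $\mathcal P^n(\mathcal S)=0$, or that the inner and outer Brakke flows of [HW1] have no planar tangent flows of multiplicity at least two. Then non-fattening implies non-discrepancy.*

*(b) Suppose that $\mathcal P^{n-1}(\mathcal S)=0$, or that*

$(*)$ *$\mathcal M^\pm$ are the supports of unit-regular integral Brakke flows whose tangent flows are all smooth embedded self-shrinkers of multiplicity one.*

*Then the following are equivalent.*

1. *$M_t$ is non-fattening.*
2. *$M_t$ is non-discrepant.*
3. *For every smooth closed connected flow $N_t$ with $N_t\not\subset M_t$ for all $t$, the function $\dim(M_t\cap N_t)$ is non-increasing, and $\mathcal H^{n-1}(M_s\cap N_s)=0$ implies $M_t\cap N_t=\emptyset$ for $t>s$.*

Condition $(*)$ always holds for $n=2$ [BK, Theorems 1.1 and 1.2]. So **in $\mathbb R^3$, non-fattening is equivalent to the intersection principle, with no hypothesis on the singularities.** By the result of [HW1] and [BL] quoted above, **flows with only cylindrical or spherical singularities are localizable and satisfy the intersection principle in all dimensions**, as Lee and Payne expected. Part (a), with Theorems A and B, also removes the localizability hypothesis from the result for level set flows in [LP, §4.2].

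These theorems rest on a local result about weak set flows, which are defined in §2 and include supports of Brakke flows.

**Theorem D (strong maximum principle).** *Let $W$ be an open subset of spacetime.*

*(a) For each $j$, let $\mathcal M_j,\mathcal N_j$ be disjoint weak set flows in $W$. If $\mathcal M_j\to\mathcal M$ and $\mathcal N_j\to\mathcal N$ as closed subsets of $W$, then $\mathcal M\cap\mathcal N$ is a weak set flow in $W$.*

*(b) If $\mathcal M,\mathcal N$ are any weak set flows in $W$ with $\mathcal P^n(\mathcal M\cap\mathcal N)=0$, then $\mathcal M\cap\mathcal N=\emptyset$.*

The strong maximum principle for Brakke flows in [CHHW] requires one flow to be smooth. For static flows, (b) gives the Euclidean case of Ilmanen's theorem [I3] that stationary hypersurfaces meeting in an $\mathcal H^{n-2}$-null set are disjoint.

**What is not proved.** I do not prove that non-fattening implies non-discrepancy in general. The upper bound on the dimension in Theorem A(b) uses the extra hypotheses stated there, which correspond to those in [LP, §4.2]. Finiteness of $\mathcal H^{n-1}(M_t\cap N_t)$ is obtained only locally away from the singular sets, or generically.

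**Method.** The logarithm of the distance between two sheets at equal times is a supersolution of the heat equation. Versions of this fact appear in [BK], in Colding–Minicozzi [CM], and in Neel's coupling of Brownian motions on minimal surfaces [Ne]; they are the starting point here. The logarithm is unbounded below, which obstructs its use for flows that touch. We compare points at *different* times and give the two evolution inequalities different weights. This replaces the logarithm by a positive power of a parabolic distance (§3). A topological argument then shows that flows with an $\mathcal H^{n-1}$-null intersection are limits of disjoint flows (§5).

## 2. Weak set flows and small sets

Throughout, $\nabla$ is the spatial gradient, and $P,Q$ denote $n$-dimensional linear subspaces of $\mathbb R^{n+1}$. Put
$$\Box_Pf=\partial_tf-\operatorname{tr}_P\nabla^2f .$$

A relatively closed set $\mathcal M\subset W$ is a *weak set flow in $W$* if, whenever $f$ is smooth and $f|_{\mathcal M}$ has a local minimum at $X$,
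$$\Box_Pf(X)\le0\quad\text{for some }P. \tag{2.1}$$
One can then take $P\perp\nabla f(X)$. Indeed, applying (2.1) to $f-\Lambda(f-f(X))^2$ gives a plane with $\Box_Pf+2\Lambda|\pi_P\nabla f|^2\le0$ at $X$, and we let $\Lambda\to\infty$.

Thus (2.1) says that the indicator function of $\mathcal M$ is a viscosity subsolution of the level set equation. This is equivalent to the usual definition by avoidance; see [I1], [Gi, Chapter 5], [HW2].

If a relatively closed set $\mathcal M\subset W$ is *not* a weak set flow, there are $X_0\in\mathcal M$, a closed Euclidean ball $B\subset W$ centered at $X_0$, and a smooth $f$ with
$$f(X_0)=0,\qquad f>0\text{ on }(\mathcal M\cap B)\setminus\{X_0\},\qquad \Box_Pf>0\text{ on $B$ for all }P. \tag{2.2}$$
To make the minimum strict, add $|X-X_0|^4$ to a function violating (2.1).

We use these standard facts [ES1], [CGG], [I1], [Gi].

* **(F1)** Initial data in $\mathcal C$ determine a unique level set function. It remains constant outside a fixed ball and can be restarted at any time. Two such functions satisfy $\sup|u-v|\le\sup|u_0-v_0|$.
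* **(F2)** For closed $I\subset\mathbb R$, $\{u(\cdot,t)\in I\}=F_t(\{u_0\in I\})$. The spacetime track of $F_t(A)$ is the largest closed subset of $\{t\ge0\}$ that is a weak set flow in $\{t>0\}$ and has initial slice contained in $A$.
* **(F3)** If $A,B$ are disjoint and compact, then $F_t(A\cup B)$ is the disjoint union of $F_t(A)$ and $F_t(B)$.
* **(F4)** While the smooth flow of a closed hypersurface exists, it agrees with the level set flow and with the inner and outer flows.

Convergence of closed sets is in the Kuratowski sense: every point of $\mathcal M$ is a limit of points of $\mathcal M_j$, and every subsequential limit of such points lies in $\mathcal M$. Every sequence of closed sets has a convergent subsequence.

**Lemma 2.1.** *Let $E$ be a compact spacetime set with $\mathcal P^n(E)=0$. Let $X_*\notin E$ and $\delta>0$. There is a smooth $h\ge0$ such that $\Box_Ph\ge0$ for all $P$, $h\ge1$ on $E$, and $h(X_*)<\delta$.*

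*Proof.* For $t>0$, the function $\rho=t^{-n/2}e^{-|x|^2/4t}$ satisfies
$$\Box_P\rho=\rho\,\frac{|x|^2-|\pi_Px|^2}{4t^2}\ge0.$$
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ for $t\le-2$ and $\chi=1$ for $t\ge-1$. Set $\Phi=C\chi(t)\rho(x,t+3)$, extended by zero. For a suitable $C$ we have $\Phi\ge1$ on $\{\|X\|\le1\}$. Also $\Box_P\Phi\ge0$ and $\Phi(X)\le C'\|X\|^{-n}$.

Cover $E$ by finitely many parabolic balls with centers $(x_i,t_i)\in E$ and radii $r_i$, and put
$$h=\sum_i\Phi\Big(\frac{x-x_i}{r_i},\frac{t-t_i}{r_i^2}\Big).$$
Then $h(X_*)\le C'\operatorname{dist}(X_*,E)^{-n}\sum r_i^n$, which can be made arbitrarily small. ∎

**Lemma 2.2.** *(a) Let $K=\overline B_r(x_0)\times[t_0-\tau,t_0+\tau]$ with $r^2=(4n+2)\tau$. Let $\mathcal M\subset K$ be closed, contain $(x_0,t_0)$, and be a weak set flow in the interior of $K$. Then $\mathcal H^n(M_{t_0-\tau})>0$.*

*(b) Let $E\subset W$ be relatively closed with $\mathcal P^n(E)=0$. If $\mathcal M$ is a weak set flow in $W\setminus E$, its closure in $W$ is a weak set flow in $W$.*

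*Proof.* (a) Take $(x_0,t_0)=0$ and put $a=(2n+1)\tau$. If the bottom slice is $\mathcal H^n$-null, Lemma 2.1 gives $h\ge1$ on that slice with $h(0)<1/2$. Let
$$f=|x|^2+(2n+1)(t+\tau)+2ah.$$
Then $f(0)<2a$, while $f\ge2a$ on $\mathcal M\cap\partial K$. So $f|_{\mathcal M}$ has an interior minimum. This contradicts $\Box_Pf\ge1$.

(b) Otherwise take $X_0,B,f$ as in (2.2) for $\overline{\mathcal M}$. Scale $f$ so that $f\ge1$ on $\overline{\mathcal M}\cap\partial B$. Choose $X_*\in\mathcal M\cap B$ with $f(X_*)<1/2$. Lemma 2.1 gives $h\ge1$ on $E\cap B$ with $h(X_*)<1/2$. The minimum of $f+h$ on $\overline{\mathcal M}\cap B$ is less than $1$, so it is attained outside $E\cup\partial B$. This contradicts (2.1). ∎

Part (a) has two consequences. The first is the instant extinction of null sets, due to Evans–Spruck [ES3].

* **(V1)** A closed subset of $\{t\ge s\}$ that is a weak set flow in $\{t>s\}$, and whose time-$s$ slice is $\mathcal H^n$-null, is empty for $t>s$.
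* **(V2)** Every nonempty relatively open subset of a weak set flow has a time slice of positive $\mathcal H^n$-measure. In particular it has positive $\mathcal P^n$-measure.

## 3. A two-point maximum principle

**Lemma 3.1.** *There is a continuous $\Psi:\mathbb R^{n+1}\times\mathbb R\to[0,\infty)$, zero at the origin and smooth and positive elsewhere, with the following property. Let $(z,\sigma)\ne0$, and let $P,Q$ be hyperplanes with $Q\perp\nabla\Psi(z,\sigma)$. Then there are orthonormal bases $(p_i)$ of $P$ and $(q_i)$ of $Q$, and a number $\lambda\in[0,2]$, such that at $(z,\sigma)$*
$$\sum_{i=1}^n\nabla^2\Psi(p_i-\lambda q_i,\,p_i-\lambda q_i)\le(1-\lambda^2)\,\Psi_\sigma. \tag{3.1}$$

*Proof.* **Step 1: construction.** Put
$$m=n+1,\qquad \beta_0=\frac1{64m},\qquad \eta_0=m+\frac{m+1}{\beta_0}.$$
Since $\int^\infty d\eta/\eta=\infty$, there are $\eta_1>\eta_0$ and a smooth $\kappa:[0,\infty)\to[-m,m]$ with
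$$\kappa=m\text{ on }[0,\eta_0],\qquad \kappa=-m\text{ on }[\eta_1,\infty),\qquad 0\le-\eta\kappa'(\eta)\le\tfrac14 .$$
Note that $\eta+\kappa>0$. Define $g>0$ by
$$\frac{g'}g=\frac1{\eta+\kappa},\qquad g(\eta)=\eta-m\ \text{ for }\eta\ge\eta_1.$$
On $[0,\eta_0]$, $g$ is a positive multiple of $\eta+m$. For $\xi\ge0$ set
$$G(\xi,\sigma)=\begin{cases}\sigma\, g(\xi/\sigma),&\sigma>0,\\ \xi-m\sigma,&\sigma\le0.\end{cases}$$
Then $G=\xi-m\sigma$ on all of $\{\xi>\eta_1\sigma\}$. So $G$ is homogeneous of degree one, and away from the origin it is smooth and positive with $G_\xi>0$. Define
$$\Psi=G^\gamma,\qquad \xi=\tfrac12|z|^2,\qquad \gamma=\frac1{4\eta_1}.$$

Regard $\Psi$ as a function of $(\xi,\sigma)$, and put
$$k=\frac{\Psi_\sigma}{\Psi_\xi},\qquad \beta=1+\frac{\xi\Psi_{\xi\xi}}{\Psi_\xi}.$$
Where $G$ is linear, $\Psi_{\xi\xi}\le0$ and hence $\beta\le1$. For $\sigma>0$ and $\eta=\xi/\sigma$ we have
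$$G_\xi=g',\qquad G_\sigma=g-\eta g'=\kappa g',\qquad \frac{g''}{g'}=-\frac{\kappa'}{\eta+\kappa}.$$
Therefore
$$k=\kappa(\eta),\qquad \beta=1+(\gamma-1)\frac{\eta g'}g+\frac{\eta g''}{g'}=\frac{\kappa+\gamma\eta-\eta\kappa'}{\eta+\kappa}.$$
For $\eta_0\le\eta\le\eta_1$ this gives
$$\beta\le\frac{k+1/2}{\eta+k}\le\frac{m+1}{\eta_0-m}=\beta_0.$$
So at every point other than the origin, one of the following holds:

* (i) $k=m$ and $\beta\le1$;
* (ii) $k=-m$ and $\beta\le1$;
* (iii) $\beta\le0$;
* (iv) $-\frac12\le k\le m$ and $\beta\le\beta_0$.

**Step 2: reduction to a quadratic inequality.** Let $\nu$ be a unit normal to $Q$. Since $\nabla\Psi=\Psi_\xi z$, we have $z=\pm|z|\nu$; this also holds when $z=0$. Hence
$$\nabla^2\Psi(w,w)=\Psi_\xi\big(|w|^2+2(\beta-1)(w\cdot\nu)^2\big).$$
Choose $p_i=q_i\in P\cap Q$ for $i<n$, and complete the bases so that $p_n\cdot q_n=1-\theta$ with $\theta\in[0,1]$. For $w_i=p_i-\lambda q_i$,
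$$\sum|w_i|^2=n(1-\lambda)^2+2\lambda\theta,\qquad \sum(w_i\cdot\nu)^2=\theta(2-\theta).$$
Thus (3.1) is equivalent to $R(\lambda)\ge0$, where
$$R(\lambda)=(1-\lambda^2)k-n(1-\lambda)^2-2\lambda\theta+2(1-\beta)\theta(2-\theta).$$
Note that
$$R(1)=2\theta\big[(1-\theta)-\beta(2-\theta)\big],\qquad R(1-\ell)=R(1)+2\ell(k+\theta)-(k+n)\ell^2 .$$

**Step 3: choice of $\lambda$.** In case (i), $R(0)\ge m-n>0$. In case (ii), $R(2)\ge3m-n-4=2n-1>0$. In case (iii), $R(1)\ge0$.

In case (iv) with $\theta\le\frac34$, we have $R(1)\ge2\theta(\frac14-2\beta_0)\ge0$. In case (iv) with $\theta>\frac34$, we have $R(1)\ge-2\beta_0$, $k+\theta\ge\frac14$ and $k+n\le2m$. Taking $\ell=1/(8m)$ gives
$$R(1-\ell)\ge-\frac1{32m}+\frac1{16m}-\frac1{32m}=0. \qquad ∎$$

**Proposition 3.2.** *Let $\mathcal M,\mathcal N$ be weak set flows in $W$, let $f$ be smooth, and let $L>0$. Suppose that*
$$\varphi(X,Y)=f(X)+L\,\Psi(X-Y)$$
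*has a local minimum on $\mathcal M\times\mathcal N$ at $(X_0,Y_0)$, with $X_0\ne Y_0$. Then $\Box_Pf(X_0)\le0$ for some $P$.*

*Proof.* Dividing by $L$, assume $L=1$. Call $(\zeta,A)\in\mathbb R^{n+2}\times\operatorname{Sym}(n+2)$ a *jet* of $\mathcal M$ at $X$ if
$$\zeta\cdot(X'-X)+\tfrac12A(X'-X,X'-X)\ge-o(|X'-X|^2)\quad\text{as }\mathcal M\ni X'\to X.$$
Write $\zeta=(\zeta_x,\zeta_t)$. Apply (2.1) to this polynomial with $A+\delta I$ in place of $A$, and let $\delta\to0$. We obtain
$$\zeta_t\le\operatorname{tr}_PA\quad\text{for some spatial hyperplane }P\perp\zeta_x. \tag{3.2}$$
By compactness of the Grassmannian, (3.2) also holds for limits of jets.

Let $H$ be the full Hessian of $\varphi$ at $(X_0,Y_0)$, and let $\varepsilon>0$. Apply the theorem on sums [CIL, Theorem 3.2] to the zero functions on the locally compact sets $\mathcal M$ and $\mathcal N$, near $X_0$ and $Y_0$. It gives symmetric matrices $A_1,A_2$ such that $(D_X\varphi,A_1)$ is a limit of jets of $\mathcal M$, $(D_Y\varphi,A_2)$ is a limit of jets of $\mathcal N$, and
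$$\begin{pmatrix}A_1&0\\0&A_2\end{pmatrix}\le H+\varepsilon H^2. \tag{3.3}$$
By (3.2), there are hyperplanes $P$ and $Q\perp\nabla\Psi$ with
$$f_t+\Psi_\sigma\le\operatorname{tr}_PA_1,\qquad -\Psi_\sigma\le\operatorname{tr}_QA_2.$$
Here $f$ is evaluated at $X_0$ and $\Psi$ at $X_0-Y_0$.

Take $p_i,q_i,\lambda$ from Lemma 3.1. Add $\lambda^2$ times the second inequality to the first, and test (3.3) on the vectors $((p_i,0),(\lambda q_i,0))$. This yields
$$f_t+(1-\lambda^2)\Psi_\sigma\le\operatorname{tr}_P\nabla^2f+\sum_i\nabla^2\Psi(p_i-\lambda q_i,p_i-\lambda q_i)+5n\varepsilon\|H\|^2 .$$
By (3.1), $\Box_Pf(X_0)\le5n\varepsilon\|H\|^2$. Let $\varepsilon\to0$ and pass to a convergent subsequence of planes. ∎

## 4. Proof of Theorem D

Let $\mathcal Z=\mathcal M\cap\mathcal N$. We show in both cases that $\mathcal Z$ is a weak set flow. In case (b), (V2) then gives $\mathcal Z=\emptyset$.

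Suppose not, and take $X_0,B,f$ as in (2.2) for $\mathcal Z$.

* In case (a), choose $X_j'\in\mathcal M_j$ and $Y_j'\in\mathcal N_j$ converging to $X_0$, and put $h_j=0$.
* In case (b), put $\mathcal M_j=\mathcal M$, $\mathcal N_j=\mathcal N$ and $Y_j'=X_0$. By (V2) there are points $X_j'\in\mathcal M\setminus\mathcal Z$ converging to $X_0$. Take $h_j$ from Lemma 2.1 with $h_j\ge1$ on $\mathcal Z\cap B$ and $h_j(X_j')<1/j$.

In both cases $X_j'\ne Y_j'$, and $L_j=\Psi(X_j'-Y_j')^{-1/2}\to\infty$. For large $j$, let $(X_j,Y_j)$ minimize
$$f(X)+h_j(X)+L_j\Psi(X-Y)\quad\text{on }(\mathcal M_j\cap B)\times(\mathcal N_j\cap B).$$
Comparison with $(X_j',Y_j')$ shows that the minimum is at most $o(1)$. Since $f$ is bounded on $B$ and $h_j\ge0$, we get $\Psi(X_j-Y_j)\to0$, and so $X_j-Y_j\to0$.

Every subsequential limit of $X_j$ therefore lies in $\mathcal Z\cap B$ and satisfies $f\le0$. By (2.2) it equals $X_0$. Thus $X_j$ and $Y_j$ are interior points of $B$ for large $j$.

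Moreover $X_j\ne Y_j$ for large $j$. In case (a) this holds because the flows are disjoint. In case (b) it holds because $f+h_j\ge1$ on $\mathcal Z\cap B$.

Proposition 3.2 now gives $\Box_P(f+h_j)(X_j)\le0$ for some $P$. This contradicts $\Box_Pf>0$ and $\Box_Ph_j\ge0$. ∎

## 5. Proofs of Theorems A and B

**Lemma 5.1.** *If $Z\subset\mathbb R^{n+1}$ is closed and $\mathcal H^{n-1}(Z)=0$, then $\mathbb R^{n+1}\setminus Z$ is connected and simply connected.*

*Proof.* Let $\Delta$ be a Lipschitz image of the closed 2-disc. For $r\le1$, its $r$-neighborhood has volume at most $Cr^{n-1}$. Covering $Z$ by balls with $\sum r_i^{n-1}$ small shows that the difference set $Z-\Delta$ is Lebesgue null. So arbitrarily small translates of $\Delta$ miss $Z$. Apply this to a segment joining two points of the complement, and to a disc spanning a smooth loop in the complement. ∎

**Lemma 5.2.** *Let $a,b\in\mathcal C$ be nonzero at infinity, and let $Z=\{a=b=0\}$. Suppose $a+ib$ has a continuous real-valued argument on $\mathbb R^{n+1}\setminus Z$; by Lemma 5.1 this holds if $\mathcal H^{n-1}(Z)=0$. Then there are $a_j,b_j\in\mathcal C$ converging uniformly to $a,b$ such that $\{a_j=0\}$ and $\{b_j=0\}$ are compact and disjoint.*

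*Proof.* Write $w=a+ib=|w|e^{i\vartheta}$ off $Z$. Let $\chi$ be continuous, with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. Define
$$a_j+ib_j=\max(|w|,1/j)\,\exp\big(i\chi(j|w|)\vartheta\big).$$
This equals $1/j$ near $Z$, so it extends continuously across $Z$. It never vanishes, equals $w$ where $|w|\ge1/j$, and differs from $w$ by at most $2/j$. For large $j$ it equals $w$ near infinity. ∎

The next statement holds for all compact level set flows, whether or not they fatten.

**Proposition 5.3.** *Let $u,v$ define compact level set flows $M_t,N_t$. Suppose $(u+iv)(\cdot,s)$ has a continuous argument on the complement of $M_s\cap N_s$. Then for $t>s$,*
$$M_t^+\cap M_t^-\cap N_t^+\cap N_t^-\ \subset\ F_{t-s}(M_s\cap N_s)\ \subset\ M_t\cap N_t .$$
*In particular, if both flows are non-discrepant, then $M_t\cap N_t=F_{t-s}(M_s\cap N_s)$.*

*Proof.* The second inclusion follows from (F2). For the first, take $s=0$. Apply Lemma 5.2 to $(u_0,v_0)$, and let $u_j,v_j$ be the level set functions with the perturbed data. They converge uniformly to $u,v$ by (F1). Their zero sets are disjoint weak set flows by (F2) and (F3).

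Along a subsequence these zero sets converge in $\{t\ge0\}$ to closed sets $\mathcal M'\subset\mathcal M$ and $\mathcal N'\subset\mathcal N$. By Theorem D(a), $\mathcal M'\cap\mathcal N'$ is a weak set flow in $\{t>0\}$. Hence $M_t'\cap N_t'\subset F_t(M_0\cap N_0)$ by (F2).

Let $X\in\mathcal M^+\cap\mathcal M^-$. In any small ball about $X$, the function $u$ takes both signs. So does $u_j$ for large $j$, and therefore $u_j$ has a zero in that ball. Thus $\mathcal M^+\cap\mathcal M^-\subset\mathcal M'$. Likewise $\mathcal N^+\cap\mathcal N^-\subset\mathcal N'$. ∎

**Proof of Theorem A.** (a) By Lemma 5.1 and Proposition 5.3, $M_t\cap N_t=F_{t-s}(M_s\cap N_s)$. This set is empty for $t>s$ by (V1). Take $t_0=\inf\{s:\mathcal H^{n-1}(M_s\cap N_s)=0\}$.

(b) At positive times, the regular parts of $M_t$ and $N_t$ are real analytic by parabolic regularity. Near a point regular for both flows, $M_t\cap N_t$ is the zero set of an analytic function on a connected analytic $n$-manifold. By hypothesis this function is not identically zero. Its zero set therefore has locally finite $\mathcal H^{n-1}$-measure [Fe, 3.4.8].

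Adding the singular sets gives $\dim(M_t\cap N_t)\le n-1$ for all $t>0$. If $t<t'$ and $M_{t'}\cap N_{t'}\ne\emptyset$, then (a) gives
$$\dim(M_t\cap N_t)\ge n-1\ge\dim(M_{t'}\cap N_{t'}). \qquad ∎$$

**Remark (noncompact flows).** Theorem A(a) also holds when $\mathcal N$ is any weak set flow whose slice $N_s$ is a connected, properly embedded smooth hypersurface. Indeed, $N_s\setminus M_s$ is connected and dense in $N_s$, so we may assume $u\ge0$ on $N_s$. By (F2), $\mathcal N$ then misses each of the flows $\{u\le-1/j\}$ for $t\ge s$. By Theorem D(a) and (V1), it misses their limit $\overline{\{u<0\}}\supset\mathcal M$ for $t>s$. This covers the noncompact case of the separation statement in [LP, Theorem 1.1].

**Corollary 5.4 (generic flows in every dimension).** *Let $u,v$ be level set functions. For all $a,b$ outside a countable subset of $\mathbb R$, Theorem A(a) applies to $M_t=\{u(\cdot,t)=a\}$ and $N_t=\{v(\cdot,t)=b\}$. If $u_0,v_0$ are Lipschitz, then for almost every $(a,b)$,*
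$$0<\mathcal H^{n-1}(M_t\cap N_t)<\infty\quad\text{for almost every }t<t_0.$$

*Proof.* If a level is discrepant or noncompact, its value is the maximum or minimum of the function on a spacetime ball with rational center and radius. There are only countably many such values.

By (F1) and translation invariance, Lipschitz constants in space do not increase. The coarea formula for $(u,v)(\cdot,t)$ on a fixed ball bounds $\iint\mathcal H^{n-1}(M_t\cap N_t)\,da\,db$ uniformly in $t$. Now apply Fubini's theorem. ∎

**Proof of Theorem B.** Take $s=0$ and put $Z=A\cap B$.

*Factoring the sign of $u_0$.* The open sets $A^c$ and $B^c$ cover $\mathbb R^{n+1}\setminus Z$. On their intersection $M_0^c$, the function $\operatorname{sgn}u_0$ is locally constant. Use it as the transition function of a double cover of $\mathbb R^{n+1}\setminus Z$. By Lemma 5.1 this cover has a section. That is, there are locally constant functions $\epsilon_A:A^c\to\{\pm1\}$ and $\epsilon_B:B^c\to\{\pm1\}$ with $\epsilon_A\epsilon_B=\operatorname{sgn}u_0$ on $M_0^c$. Put
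$$a=\epsilon_A\min(1,\operatorname{dist}(\cdot,A)),\qquad b=\epsilon_B\min(1,\operatorname{dist}(\cdot,B)),$$
extended by zero on $A$ and $B$ respectively. Then $a,b\in\mathcal C$ are nonzero at infinity, and $ab$ has the same sign as $u_0$. By (F2), we may assume $u_0=ab$.

*Splitting the flow.* Take $a_j,b_j$ from Lemma 5.2. Let $\mathcal A_j,\mathcal B_j$ be the tracks of the level set flows of their zero sets. By (F3) these tracks are disjoint, and their union is the zero set of the level set function $u_j$ with data $a_jb_j$.

Pass to subsequential limits $\mathcal A,\mathcal B$ in $\{t\ge0\}$. By (F1), they lie in the tracks $\widehat{\mathcal A},\widehat{\mathcal B}$ of $F_t(A),F_t(B)$, which in turn lie in $\mathcal M$. Since $u_j\to u$ uniformly, non-discrepancy gives $\mathcal M=\mathcal A\cup\mathcal B$ for $t>0$, as in Proposition 5.3.

By Theorem D(a), $\mathcal A\cap\mathcal B$ is a weak set flow in $\{t>0\}$. Its initial slice lies in $Z$, so it is empty for $t>0$ by (V1).

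*Identifying the pieces.* For $t>0$, the closed set $\widehat{\mathcal A}\cap\mathcal B$ equals $\widehat{\mathcal A}\setminus\mathcal A$. It is thus relatively open in $\widehat{\mathcal A}$, and so is a weak set flow. Its initial slice lies in $Z$, so it too is empty for $t>0$. Hence $\mathcal A=\widehat{\mathcal A}$ for $t>0$. Likewise $\mathcal B=\widehat{\mathcal B}$. ∎

## 6. Proof of Theorem C

### Part (a)

The sets $\mathcal M^\pm$ are weak set flows [HW1, Appendix A]. Assume $M_t$ is non-fattening. Then $\{u=0\}$ has empty interior, so $\mathcal M=\mathcal M^+\cup\mathcal M^-$ for $t>0$.

We show that $\mathcal E=\mathcal M^-\setminus\mathcal M^+$ is empty; the other inclusion is symmetric. Note that $\mathcal E$ is relatively open in $\mathcal M^-$.

*Case 1: $\mathcal P^n(\mathcal S)=0$.* Let $X\in(\mathcal M^+\cap\mathcal M^-)\setminus\mathcal S$. Near $X$, each $\mathcal M^\pm$ is a smooth hypersurface in spacetime, and $\{\pm u>0\}$ consists of one or both of its sides. These two open sets are disjoint. So each is exactly one side, and the hypersurfaces are tangent at $X$. In suitable local coordinates,
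$$\{u>0\}=\{y>\phi^+\},\qquad\{u<0\}=\{y<\phi^-\},\qquad\phi^-\le\phi^+ .$$
Since $\{u=0\}$ has empty interior, $\phi^+=\phi^-$. Thus $X\notin\overline{\mathcal E}$.

It follows that $\mathcal E\setminus\mathcal S$ is relatively closed in $\{t>0\}\setminus\mathcal S$, and is a weak set flow there. By Lemma 2.2(b), its closure is a weak set flow in $\{t>0\}$. This closure is empty for small times by (F4), and hence for all times by (V1). So $\mathcal E\subset\mathcal S$, and (V2) gives $\mathcal E=\emptyset$.

*Case 2: no planar tangent flows of higher multiplicity.* Write $M_0=\partial D$. The outer Brakke flow $\mu$ of [HW1, Appendix B] is unit-regular and integral, with support $\mathcal M^-$. It is a limit of Brakke flows $\mu^i$ obtained by elliptic regularization from $\partial D_i$. Here the $D_i$ are smooth compact domains with non-fattening boundaries, which contain $D$ in their interiors and decrease to $D$. By [I2, §11], for almost every $t$, $\mu^i_t$ dominates the perimeter measure of the region $E_t^i$ enclosed by the flow of $\partial D_i$.

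By White's stratification [Wh, Theorem 9], the singular points of $\mu$ at each time form a set of dimension at most $n-1$. So if $\mathcal E\ne\emptyset$, then (V2) gives a point of $\mathcal E$ near which $\mu$ is a smooth flow of multiplicity one. Near this point $\mathcal M=\mathcal M^-$, and $u<0$ on both sides of it.

At a typical nearby time $t$, take a small closed cylinder $K$ of radius $r$ that $M_t$ crosses as a nearly flat graph. Then $\mu_t(K)<2\omega_nr^n$, where $\omega_n$ is the volume of the unit $n$-ball. For large $i$, the region $E^i_t$ contains a neighborhood of this graph and misses a neighborhood of the top and bottom of $K$. Its perimeter in $K$ is therefore at least $2\omega_nr^n$. Hence
$$\mu_t(K)\ge\limsup_i\mu_t^i(K)\ge2\omega_nr^n,$$
a contradiction. ∎

### Part (b)

Call a closed set $A\subset\mathbb R^{n+1}$ *thin at $x$* if every subsequential limit of $r^{-1}(A-x)$ as $r\to0$ is $\mathcal H^n$-null. Either hypothesis of (b) implies:

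**(T)** $\mathcal S$ has parabolic dimension at most $n-1$, and for each $t>0$ the sets $M_t^\pm$ are thin at $\mathcal H^{n-1}$-almost all of their singular points.

This is immediate if $\mathcal P^{n-1}(\mathcal S)=0$. Under $(*)$, tangent flows at singular points are smooth and non-planar, hence not cones. White's stratification [Wh, Theorem 9] then gives the dimension bound. It also shows that, outside a set of parabolic dimension at most $n-2$, each singular point has a tangent flow splitting off $\mathbb R^{n-1}$.

That tangent flow is the shrinking cylinder $S^1\times\mathbb R^{n-1}$, because the circle is the only non-flat properly embedded shrinking curve [AL]. If one tangent flow is a multiplicity one cylinder, then all are [CIM]. The Gaussian density is upper semicontinuous and is at least one on the support. So every blow-up of the time slice at such a point lies in the axis of a cylinder. This proves (T).

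**(1)⇒(2).** By (T), $\mathcal P^n(\mathcal S)=0$, so part (a) applies.

**(2)⇒(3).** The separation statement follows from Lemma 5.1, Proposition 5.3, (F4) and (V1). By the proof of Theorem A(b), it remains to show that $M_t\cap N_t$ contains no $n$-disc at any time $t$ after the initial time of $N$.

Let $U$ be the interior of $M_t\cap N_t$ relative to $N_t$. By analyticity, every point of $\overline U\setminus\mathcal S_t$ belongs to $U$. So the boundary of $U$ in $N_t$ lies in $\mathcal S_t$.

If $M_t$ is thin at $x\in N_t$, then $U$ has density zero at $x$. Otherwise, along some sequence $r\to0$, the projections of $r^{-1}(U-x)\cap B_1$ to $T_xN_t$ would have measure bounded below. A subsequential limit of their closures would have positive $\mathcal H^n$-measure and lie in a blow-up of $M_t$.

By (T), the measure-theoretic boundary of $U$ is therefore $\mathcal H^{n-1}$-null. By Federer's criterion [Fe, 4.5.11 and 4.5.6], $U$ has perimeter zero. Since $N_t$ is connected, $U$ has zero or full measure in $N_t$. Full measure would give $N_t\subset M_t$, which is excluded. Hence $U=\emptyset$.

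**(3)⇒(1).** We follow [LP]. Suppose $\mathcal H^{n+1}(M_T)>0$. Choose $x_0$ outside a closed ball containing every $M_t$. By Fubini's theorem in polar coordinates, some sphere $\partial B_r(x_0)$ meets $M_T$ in positive $\mathcal H^n$-measure. The shrinking spheres
$$N_t=\partial B_{\sqrt{r^2+2n(T-t)}}(x_0)$$
are never contained in $M_t$. For small $t>0$, analyticity gives $\dim(M_t\cap N_t)\le n-1$. At time $T$ the dimension is $n$, contradicting (3). ∎
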